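\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\begin{document}

\title{On connections of the Li\'{e}nard equation with the Painlev\'{e} transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize all Li\'{e}nard equations with analytic coefficients that have a Riccati first integral, that is, a first integral whose Schwarzian derivative with respect to the velocity is rational in the velocity. They form an infinite hierarchy graded by an integer rank. Equations of rank at most three reduce to Riccati equations. Equations of rank four have coefficients expressed through solutions of the Painlev\'{e} equations. We prove that a very general member of every family of rank at least four can be neither integrated by quadratures nor reduced to a Riccati equation by a transformation algebraic in the velocity. For instance, this holds for $y_{zz}+q'(y)y_{z}+1/2=0$ with any first Painlev\'{e} transcendent $q$, although the general solution of this equation is given by the zeros of a solution of a linear system.
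\end{abstract}

\section{Introduction}

The subject of this paper is the Li\'{e}nard equation
\begin{equation}
y_{zz}+f(y)y_{z}+g(y)=0
\label{L}
\end{equation}
with analytic coefficients $f$ and $g$. It models nonlinear oscillators and travelling waves, and many of its solvable cases are tabulated in \cite{PZ}. We assume $g\not\equiv0$, since otherwise $y_z+\int f\,dy$ is a first integral.

Kudryashov and Sinelshchikov \cite{KS} obtained three integrable families of \eqref{L} by mapping it to autonomous Painlev\'{e}--Gambier equations with the generalized Sundman transformations $w=F(y)$, $d\zeta=G(y)dz$; see also \cite{KS2,KS3}. Gin\'{e} and Sinelshchikov \cite{GS} recently studied Sundman classes whose first integrals contain Airy and Bessel functions. Demina \cite{Demina} classified the Liouvillian integrable polynomial equations \eqref{L} outside a resonant case. For the associated Abel equation, Cheb-Terrab and Roche \cite{CR} introduced the class AIR of equations that become Riccati equations when the variables are interchanged. The hypergeometric family of \cite{OF} is related to this class.

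The equations of \cite{KS,GS,Demina,CR} just mentioned are integrated either by quadratures or by reduction to a Riccati equation. Both methods produce a Riccati first integral in the sense of \cite{Casale,CC}. Here we characterize all equations \eqref{L} with such an integral, without restrictions on the form of $f$ and $g$. We obtain families with arbitrarily many parameters, and we prove that neither method applies to their general members. In particular, no Sundman transformation connects these members with the earlier families.

Several ingredients are known. The linear systems that appear at rank four are those of R.~Fuchs, Garnier and Okamoto; see \cite{Okamoto,OO}. Riccati first integrals correspond to transversely projective foliations, whose structure in the algebraic setting is described in \cite{LPT}. The closest earlier work is that of Cousin \cite{Cousin}. His formulas contain the Abel equation attached to the sixth Painlev\'{e} equation, and from an algebraic solution he builds a Hilbert modular foliation, like those of \cite{MP}, which is not a rational pull-back of a Riccati foliation. Tsai \cite{Tsai} derived differential equations for Loewner driving functions from quadratic differentials, which is analogous to our first step. Theorem~3 adapts two ideas: the comparison of two projective structures \cite{Scardua}, and the algebraicity of isomonodromic deformations obtained by pull-back \cite{OO2,DL}. We have not found Theorems~1 and~3, or the classification in Theorem~2, in the literature.

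Section 2 contains the integrability criterion, the description of ranks up to four and the proof that the higher ranks give new equations. Examples follow in Section 3, and Section 4 summarizes the results and their limits.

\section{Main results}

All statements are local. The variable $y$ ranges over a disc on which $g\ne0$, and we shrink this disc when necessary. Let $\mathcal K$ be the field of meromorphic functions on it. A function of $(y,y_z)$ is called \emph{rational} if it lies in $\mathcal K(y_z)$, and \emph{algebraic} if it is algebraic over $\mathcal K(y_z)$. Thus its dependence on $y$ is unrestricted.

Put $v=y_z$. A \emph{Riccati first integral} of \eqref{L} is a non-constant first integral $I(y,v)$ whose Schwarzian derivative $\{I,v\}$ is rational. We call \eqref{L} \emph{classically integrable} if one of the following holds.
\begin{itemize}
\item[(Q)] There is a non-constant first integral $J$ with $J_{vv}/J_v$ algebraic.
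\item[(R)] There are functionally independent algebraic functions $\xi,\eta$ such that $d\eta/d\xi=r_0(\xi)+r_1(\xi)\eta+r_2(\xi)\eta^2$ along solutions, with analytic $r_i$.
\end{itemize}
Condition (Q) is our meaning of integrability by quadratures. For rational $f$ and $g$ it covers all Liouvillian first integrals, because by Singer's theorem \cite{Singer} these imply an integrating factor with rational logarithmic derivatives.

In the variables
\begin{equation}
u=\int f\,dy,\qquad s=\int g\,dy,\qquad x=y_z+u
\label{var}
\end{equation}
equation \eqref{L} becomes
\begin{equation}
\frac{dx}{ds}=-\frac{1}{x-u(s)} .
\label{Loew}
\end{equation}
A change $s\to t(s)$, together with a M\"obius change $x\to\lambda$ with coefficients in $\mathcal K$, turns \eqref{Loew} into an Abel equation
\begin{equation}
\frac{d\lambda}{dt}=-A,\qquad A=\frac{C(\lambda,t)}{\lambda-q(t)},\qquad \deg_\lambda C\le3,\quad C(q,t)\ne0 .
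\label{Abel}
\end{equation}
Equations related in this way are called \emph{equivalent}. Sundman transformations are equivalences. Equivalence preserves classical integrability and the existence of a Riccati first integral.

Conversely, send any solution of \eqref{Abel} to $\lambda=\infty$. Then $A=A_{-1}(\lambda-q)^{-1}+A_0+A_1(\lambda-q)$, and the substitution $y=t$, $y_z=h(\lambda-q)$ gives \eqref{L} with
\begin{equation}
f=h(\dot q+A_0),\qquad g=h^2A_{-1},\qquad h=\exp\int A_1\,dt .
\label{back}
\end{equation}
Here and below a dot denotes $d/dt$.

A first integral of \eqref{Abel} satisfies $I_t=AI_\lambda$. We call $V=-\frac12\{I,\lambda\}$ its \emph{potential}. Under equivalences $V\,d\lambda^2$ transforms as a quadratic differential. The functions $I_\lambda^{-1/2}$ and $II_\lambda^{-1/2}$ solve the linear system
\begin{equation}
\psi_{\lambda\lambda}=V\psi,\qquad \psi_t=A\psi_\lambda-\tfrac12A_\lambda\psi ,
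\label{Lax}
\end{equation}
whose compatibility condition is
\begin{equation}
V_t=L_V(A),\qquad L_V(A):=AV_\lambda+2A_\lambda V-\tfrac12A_{\lambda\lambda\lambda}.
\label{comp}
\end{equation}
Conversely, if $V$ solves \eqref{comp}, then the ratio of two independent solutions of \eqref{Lax} is a first integral with potential $V$. So Riccati first integrals correspond to rational solutions of \eqref{comp}.

\textbf{Lemma 1.} A classically integrable equation has a Riccati first integral. Moreover, if (R) holds and (Q) does not, then \eqref{comp} has an algebraic solution $V$ such that
\begin{equation}
\begin{pmatrix}0&1\\V&0\end{pmatrix}=G_\lambda G^{-1}+\xi_\lambda\,G\,\mathcal R(\xi)\,G^{-1},
\label{pull}
\end{equation}
where $\xi$ and the entries of $G$ are algebraic, and the entries of $\mathcal R(\xi)$ are algebraic over $\mathbb C(\xi)$.

\textbf{Proof.} Equation \eqref{comp} is affine in $V$ with rational coefficients. Hence the mean of the conjugates of an algebraic solution is a rational solution, and it suffices to find an algebraic one. In case (Q) the potential of $J$ is algebraic.

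Assume (R). If $\xi_\lambda\equiv0$, then the general solution of the Riccati equation is a M\"obius function of the integration constant with coefficients in $\mathcal K$. This gives an algebraic first integral, so (Q) holds.

Let $\xi_\lambda\not\equiv0$. For fixed $t$, both $\eta$ and $d\eta/d\xi$ are algebraic functions of $\xi$. Three generic values of $t$ give a Vandermonde system for the $r_i$, so the $r_i$ are algebraic over $\mathbb C(\xi)$. Let
\[
\Phi_\xi=\mathcal R\Phi,\qquad \det\Phi=1,\qquad
\mathcal R=\begin{pmatrix}r_1/2&r_0\\-r_2&-r_1/2\end{pmatrix}.
\]
The ratio $J$ of the entries of the row $(1,-\eta)\Phi(\xi)$ is a non-constant first integral. The $\lambda$-derivative of this row is an algebraic row times $\Phi(\xi)$, so the Wronskian of its entries is algebraic. Divide the row by the square root of the Wronskian. The Wronskian matrix of the new row is $\Psi=G\Phi(\xi)$ with $G$ algebraic and $\det\Psi=1$. Computing $\Psi_\lambda\Psi^{-1}$ gives \eqref{pull}, where $V$ is the potential of $J$. In particular $V$ is algebraic. $\square$

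\subsection{A criterion for integrability}

Our local computations use one formula. If $A=\sum A_i\tau^i$ and $V=\sum V_k\tau^k$, where $\tau=\lambda-a$ near a finite point $a$ or $\tau=\lambda$ near infinity, then
\begin{equation}
L_V(A)=\sum_{i,k}(k+2i)A_iV_k\,\tau^{i+k-1}-\tfrac12A_{\tau\tau\tau}.
\label{loc}
\end{equation}

\textbf{Lemma 2.} Let $\deg C\le2$ and let $V$ be a rational solution of \eqref{comp}. Then, with $\tau=\lambda-q$,
\begin{equation}
\begin{gathered}
V=\frac{3}{4\tau^2}-\frac p\tau+p^2+V_1\tau+\dots,\\
\dot q=2A_{-1}p-A_0,\qquad \dot p=A_{-1}V_1+A_1p .
\end{gathered}
\label{app}
\end{equation}

\textbf{Proof.} A pole of $V$ of order $n\ge3$ at $q$ would give a pole of order $n+2$ in $L_V(A)$, and of order at most $n+1$ in $V_t$. So $n\le2$. The coefficients of $\tau^{-4},\dots,\tau^{-1}$ in \eqref{comp} give in turn
\[
\begin{gathered}
4V_{-2}=3,\qquad \dot q=-2A_{-1}V_{-1}-A_0,\\
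\dot qV_{-1}=-2A_{-1}V_0-A_0V_{-1},\qquad \dot V_{-1}=-A_{-1}V_1+A_1V_{-1}.
\end{gathered}
\]
With $p=-V_{-1}$ this is \eqref{app}. $\square$

\textbf{Theorem 1.} Equation \eqref{L} has a Riccati first integral if and only if there is a function
\[
W(x,s)=\sum_{l=0}^{N}b_l(s)x^l+\sum_{j}\sum_{l=1}^{n_j}\frac{c_{jl}(s)}{(x-a_j(s))^l}
\]
with finitely many distinct poles $a_j\ne u$ such that the function $u(s)$ from \eqref{var} satisfies
\begin{equation}
\begin{gathered}
\frac{d^2u}{ds^2}=2W_x(u,s),\qquad \frac{da_j}{ds}=\frac1{u-a_j},\\
\frac{db_l}{ds}=\sum_{k=l+2}^{N}(2l-k+2)\,u^{k-l-2}\,b_k,\\
\frac{dc_{jl}}{ds}=\sum_{k=l}^{n_j}(2l-k-2)\,(u-a_j)^{l-k-2}\,c_{jk},
\end{gathered}
\label{sys}
\end{equation}
and
\begin{equation}
u_s^2=4W(u,s).
\label{con}
\end{equation}
Relation \eqref{con} is preserved by \eqref{sys}, so it restricts only the initial data. The potential is
\begin{equation}
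V=\frac{3}{4(x-u)^2}-\frac{u_s}{2(x-u)}+W .
\label{VW}
\end{equation}

\textbf{Proof.} For \eqref{Loew} we have $A_{-1}=1$ and $A_0=A_1=0$. By Lemma 2, a rational solution of \eqref{comp} has the form \eqref{VW} with $W$ holomorphic at $u$, and \eqref{con} and the first equation of \eqref{sys} hold. For $V$ of this form, \eqref{comp} reads
\[
W_s=\frac{W_x+u_{ss}/2}{x-u}-\frac{2W-u_s^2/2}{(x-u)^2}.
\]
Given those two relations, this is the equation
\[
W_s=T[W],\qquad T[W]:=\frac{W_x(x)+W_x(u)}{x-u}-2\,\frac{W(x)-W(u)}{(x-u)^2}.
\]
The function $T[W]$ is holomorphic at $x=u$ and vanishes there. Expansion at infinity and at $x=a$ gives
\[
\begin{gathered}
T[x^k]=\sum_{l=0}^{k-2}(2l-k+2)u^{k-l-2}x^l,\\
T[(x-a)^{-k}]=\sum_{l=1}^{k+1}(2l-k-2)(u-a)^{l-k-2}(x-a)^{-l}.
\end{gathered}
\]
Comparing partial fractions, we see that $W_s=T[W]$ is equivalent to the remaining equations of \eqref{sys}. Finally, along \eqref{sys} the derivative of $u_s^2-4W(u,s)$ equals $-4T[W](u)=0$. $\square$

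\textbf{Corollary 1.} Under the conditions of Theorem 1, the general solution of \eqref{L} is given by
\[
\psi\big(x,s(y)\big)=0,\qquad z=\int\frac{dy}{x-u},
\]
where $\psi(x,s)$ is a nonzero solution of the linear system \eqref{Lax} with $(\lambda,t)=(x,s)$, and the first relation defines $x$ as a function of $y$.

Indeed, the zeros of a linear combination of $I_x^{-1/2}$ and $II_x^{-1/2}$ form a level curve of $I$.

\subsection{Equations of low rank and the Painlev\'{e} equations}

From now on the \emph{poles} of $V$ are the poles of $V\,d\lambda^2$ on the Riemann sphere other than $q$. Let $n_c$ be the order of a pole $c$. We define its weight and the \emph{rank} of the first integral by
\[
m_c=\lceil n_c/2\rceil,\qquad r=\sum_c m_c .
\]
By Theorem 1, each pole is a solution of \eqref{Abel}. If a solution is placed at $\tau=0$, then $A=O(\tau)$. By \eqref{loc}, the principal part of $V$ there obeys a triangular homogeneous linear system. Hence the order of the pole does not change with $t$.

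We choose $\lambda$ as follows.
\begin{itemize}
\item If there are at least three poles, we place three of them at $0,1,\infty$.
\item If there are two, we place one of the highest order at $\infty$ and the other at $0$. Then $A=C_2\lambda+\kappa\lambda/(\lambda-q)$, and multiplying $\lambda$ by $\exp\int C_2\,dt$ removes the first term.
\item If there is one, we place it at $\infty$ and pass to the form \eqref{Loew}.
\end{itemize}
In these three cases
\begin{equation}
A=\frac{\kappa(t)P(\lambda)}{\lambda-q},\qquad P=\lambda(\lambda-1),\quad P=\lambda,\quad P=1,
\label{frame}
\end{equation}
respectively. We call such a coordinate $\lambda$ \emph{normal}.

Table \ref{tab} lists polynomials $P$, $R$ and functions $e$, $\Omega$, where $\alpha,\beta,\gamma,\delta$ are constants. Put $E=PR$ and consider the equation
\begin{equation}
\ddot q=\frac{E_\lambda}{2E}\dot q^2-\Big(\frac{\dot e}{e}-\frac{E_t}{E}\Big)\dot q+\frac{2E}{e^2}\Omega_\lambda ,
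\label{P}
\end{equation}
whose coefficients are evaluated at $\lambda=q$. For each row, \eqref{P} is the Painlev\'{e} equation named in the first column, as normalized in \cite{OO}. Row III gives the form III$'$, and row XXXIV gives Gambier's equation equivalent to II.

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{llllll}
\hline
 & weights & $P$ & $R$ & $e$ & $\Omega$\\
\hline
I & $4$ & $1$ & $1$ & $2$ & $4\lambda^3+2t\lambda$\\
II & $4$ & $1$ & $1$ & $2$ & $\lambda^4+t\lambda^2+2\alpha\lambda$\\
XXXIV & $3,1$ & $\lambda$ & $1$ & $-1$ & $\frac{\lambda^2-t\lambda}2+\frac{\alpha}{4\lambda}$\\
IV & $3,1$ & $\lambda$ & $1$ & $\frac12$ & $\frac{\lambda^3}{16}+\frac{t\lambda^2+(t^2-\alpha)\lambda}4-\frac{\beta}{8\lambda}$\\
III & $2,2$ & $\lambda$ & $\lambda$ & $t$ & $\frac{\gamma\lambda^2}{16}+\frac{\alpha\lambda}8-\frac{\beta t}{8\lambda}-\frac{\delta t^2}{16\lambda^2}$\\
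V & $2,1,1$ & $\lambda(\lambda-1)$ & $\lambda-1$ & $t$ & $\frac12\big[\alpha\lambda-\frac\beta\lambda-\frac{\gamma t}{\lambda-1}-\frac{\delta t^2\lambda}{(\lambda-1)^2}\big]$\\
VI & $1,1,1,1$ & $\lambda(\lambda-1)$ & $\lambda-t$ & $t(t-1)$ & $\frac12\big[\alpha\lambda-\frac{\beta t}\lambda-\frac{\gamma(t-1)}{\lambda-1}-\frac{\delta t(t-1)}{\lambda-t}\big]$\\
\hline
\end{tabular}
\caption{The families of rank four.}
\label{tab}
\end{table}

\textbf{Theorem 2.} Let \eqref{L} have a Riccati first integral of rank $r$.

(i) If $r\le3$, then \eqref{L} satisfies (R).

(ii) If $r=4$, then \eqref{L} is equivalent to
\begin{equation}
y_{zz}+h\Big(q_y+\frac{RP_\lambda}{e}\Big)y_z+\frac{h^2E}{e}=0,\qquad h=\exp\int\frac{RP_{\lambda\lambda}}{2e}\,dy,
\label{LP}
\end{equation}
for some row of Table \ref{tab} and some solution $q$ of the Painlev\'{e} equation \eqref{P}. The coefficients in \eqref{LP} are evaluated at $t=y$, $\lambda=q(y)$.

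(iii) Conversely, for every row and every solution $q$ of \eqref{P} with $E(q)\not\equiv0$, equation \eqref{LP} has a Riccati first integral of rank at most four.

\textbf{Proof.} If $r<3$, we regard $3-r$ further solutions of \eqref{Abel} as poles of weight one. So we may assume that $r$ is $3$ or $4$. Take a normal coordinate. For the weights $2,1,1$, place the pole of weight two at $\lambda=1$.

Let $E=PR$ be the monic polynomial with a zero of order $m_c$ at each finite pole $c$. For $r=3$ we have $R=1$, and we put $e=1$. For $r=4$, the polynomial $R$ is as in the table, and we take $e$ from it. The weights $4$ and $3,1$ give rows I and XXXIV if $n_\infty$ is odd, and rows II and IV if it is even.

We choose $t$ so that $\kappa=R(q)/e$. Outside row VI this takes a quadrature. In row VI we let $t$ be the position of the fourth pole. This pole solves \eqref{Abel}, so it is not constant, and $\kappa=(q-t)/(t(t-1))$.

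\emph{The equation for $q$.} By Lemma 2 we can write
\begin{equation}
V=\frac{3}{4(\lambda-q)^2}-\frac{E(q)\,p}{E(\lambda)(\lambda-q)}+\frac{\Theta(\lambda)+H}{E(\lambda)},\qquad \Theta=\Omega-\frac{RP_\lambda^2}{4P}.
\label{VP}
\end{equation}
For the moment this defines $\Omega$, up to a function of $t$ that is absorbed in $H$. It has poles only at the poles of $V$. Their orders are at most $m_c$ at finite points and at most $m_\infty+r-4$ at infinity.

Expand $EV$ at $\lambda=q$ and compare with \eqref{app}. With all functions evaluated at $q$, we get
\begin{equation}
H=Ep^2-E_\lambda p-\Theta,\qquad EV_1=\Theta_\lambda-E_\lambda p^2+\tfrac12E_{\lambda\lambda}p .
\label{H}
\end{equation}
Also $eA_{-1}=E$, $eA_0=RP_\lambda$ and $2eA_1=RP_{\lambda\lambda}$. Since $R_{\lambda\lambda}=0$, equations \eqref{app} become
\begin{equation}
e\dot q=2Ep-RP_\lambda,\qquad e\dot p=\Theta_\lambda-E_\lambda p^2+(RP_\lambda)_\lambda\,p .
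\label{Ham}
\end{equation}
This system has the Hamiltonian $e^{-1}[E(p-P_\lambda/(2P))^2-\Omega]$. Up to a total derivative, its Lagrangian is $e\dot q^2/(4E)+\Omega/e$. The Euler--Lagrange equation is \eqref{P}.

\emph{The dependence of $\Omega$ on $t$.} The principal parts of $\Omega$ are determined by the leading Laurent coefficients of $V$. Equations \eqref{comp} and \eqref{loc} give the following.
\begin{itemize}
\item At a pole of weight one, the coefficient of the double pole is constant. Hence the residue of $\Omega$ at a finite pole $c$ of weight one is a constant times $E_\lambda(c)$. If $m_\infty=1$ and $r=4$, the coefficient of $\lambda$ in $\Omega$ is constant.
\item At the finite pole $c$ of weight two in rows III and V, we have $A=-(\lambda-c)/t+\dots$. Hence $t\dot V_{-4}=2V_{-4}$ and $t\dot V_{-3}=V_{-3}$.
\item At infinity, for $P=1$, we have $\dot V_4=\dot V_3=0$, $e\dot V_2=2V_4$ and $e\dot V_1=V_3$.
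\item At infinity, for $P=\lambda$, we have $\dot V_2=0$, $\dot V_1=2\kappa V_2$ and $\dot V_0=\kappa V_1$. If $V_2=V_1=0$, then also $\dot V_{-1}=0$.
\end{itemize}

Let $r=4$. In rows III, V and VI these rules give the tabulated $\Omega$. In rows I and II, a constant change $\lambda\to k\lambda+\lambda_0$, $t\to k^2t$ makes $(V_4,V_3,V_2)=(0,4,0)$ or $(V_4,V_3)=(1,0)$. In rows XXXIV and IV, a change $\lambda\to k\lambda$, $t\to kt$ makes $(V_2,V_1)=(0,\frac12)$ or $V_2=\frac1{16}$. After a shift of $t$, the rules again give the tabulated $\Omega$. Formula \eqref{back} now gives \eqref{LP}, which proves (ii).

Let $r=3$. The rules show that $\Omega$ can be taken independent of $t$, and $P\Omega$ is a polynomial of degree at most two. Conservation of energy gives $\dot q^2=4P(q)(\Omega(q)+\mathrm{const})$, where the right side is at most quadratic in $q$. So either $q$ is a polynomial in $\eta=t$ of degree at most two, or $q=k_1\eta+k_2+k_3/\eta$ with $\eta=\exp(kt)$. In both cases $dt/d\lambda=(q-\lambda)/P(\lambda)$ is a Riccati equation for $\eta$ as a function of $\xi=\lambda$. This proves (i).

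To prove (iii), fix a generic $t_0$. Define $V$ at $t=t_0$ by \eqref{VP}, with $p$ taken from \eqref{Ham} and $H$ from \eqref{H}. These are admissible initial data for Theorem 1, so they extend to a solution of \eqref{comp} with the same bounds on the pole orders. The derivation of \eqref{P} and the four rules use only these bounds. Hence the point $q$ of this solution satisfies \eqref{P} with the given parameters and initial data, and it coincides with the given function. $\square$

\subsection{Equations that are not classically integrable}

We attach an \emph{exponent} $\theta_c$, defined up to sign, to the poles of order at most two and to the poles of even order. For $n_c\le2$ put $\theta_c^2=1+4V_{-2}$, where $V_{-2}$ is the coefficient of the double pole. For even $n_c\ge4$ put $\theta_c=2\operatorname{res}_c\sqrt V\,d\lambda$.

The exponents do not depend on $t$. For $n_c\le2$ this was noted above. For $n_c\ge4$ it follows from $(\sqrt V)_t=(A\sqrt V)_\lambda-A_{\lambda\lambda\lambda}/(4\sqrt V)$.

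By the \emph{data} of $V$ we mean $q$, the finite poles and the Laurent coefficients of $V$ at its poles, all in a normal coordinate. They are elements of $\mathcal K$.

\textbf{Theorem 3.} Let \eqref{L} have a Riccati first integral of rank $r\ge4$ with potential $V$. Suppose that
\begin{itemize}
\item[(a)] at each pole of order at most two, $\theta_c$ is zero or irrational;
\item[(b)] some pole has odd order, or none of the numbers $r+\sum_c\pm\theta_c$ is an odd integer;
\item[(c)] two of the data of $V$ are algebraically independent over $\mathbb C$.
\end{itemize}
Then \eqref{L} is not classically integrable, and $V$ is the only algebraic solution of \eqref{comp}.

\textbf{Proof.} We work in a normal coordinate. A simple pole has $\theta_c=\pm1$, so (a) gives $n_c\ge2$ for all $c$.

\emph{Step 1. For generic $t$, the equation $\psi_{\lambda\lambda}=V\psi$ has no nonzero Liouvillian solution.} By \cite{Kovacic}, if it has one, then at least one of the following holds:
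\begin{itemize}
\item all solutions are algebraic in $\lambda$;
\item some solution has $\psi_\lambda/\psi\in\mathbb C(\lambda)$;
\item $(\psi_1\psi_2)^2\in\mathbb C(\lambda)$ for two independent solutions.
\end{itemize}
The first case is impossible, since each pole is irregular, has irrational exponents or produces a logarithm.

In the other two cases put $Y=\psi^2$ or $Y=\psi_1\psi_2$. We regard $Y\partial_\lambda$ as a multivalued vector field. Its order at a point is the residue of $dY/Y$ in a local coordinate, and the orders add up to $2$.

In the second case all $n_c$ are even, because $V=(\psi_\lambda/\psi)_\lambda+(\psi_\lambda/\psi)^2$. The order of $Y$ is $m_c\pm\theta_c$ at a pole, $-1$ or $3$ at $q$, and $0$ or $2$ elsewhere. So some number $r+\sum\pm\theta_c$ is an odd integer, contrary to (b).

In the third case $L_V(Y)=0$, and all orders lie in $\frac12\mathbb Z$. By \eqref{loc} and (a), the order is $n_c/2$ at each pole. It is at least $-1$ at $q$ and non-negative elsewhere. Hence $\sum n_c\le6$. Since $r\ge4$, there are exactly two poles, both of order three. We are then in row III, and $Y$ is proportional to $\lambda^{3/2}/(\lambda-q)$. The coefficient of $(\lambda-q)^{-3}$ in $L_V(Y)=0$ gives $4qp=3$. If this held identically in $t$, then \eqref{Ham} would give $2t\dot q=q$. All data would be algebraic functions of $t$, contrary to (c). This completes Step 1.

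Now suppose that the conclusion of the theorem fails.

\emph{Step 2. The potential $V$ has a representation \eqref{pull}.} First let \eqref{comp} have an algebraic solution $\tilde V\ne V$. Then $Q=V-\tilde V$ satisfies $Q_t=AQ_\lambda+2A_\lambda Q$. So the form $\sqrt Q\,(d\lambda+A\,dt)$ is closed, and its primitive $J$ is a first integral with an algebraic potential $\hat V$. The difference $V-\hat V$ satisfies the same equation as $Q$. Therefore $\xi=(V-\hat V)/Q$ is an algebraic solution of $\xi_t=A\xi_\lambda$.

If $\xi$ were constant, then $Q^{-1/4}\exp(\sqrt\xi\,J)$ would be a Liouvillian solution of $\psi_{\lambda\lambda}=V\psi$. So $\xi$ is a non-constant first integral, and $I$ is a function of $\xi$. The chain rule for the Schwarzian derivative gives
\[
V=U(\xi)\xi_\lambda^2-\tfrac12\{\xi,\lambda\},\qquad U=-\tfrac12\{I,\xi\}.
\]
Fixing $t$, we see that $U$ is algebraic over $\mathbb C(\xi)$. The solutions of $\psi_{\lambda\lambda}=V\psi$ are $\xi_\lambda^{-1/2}\varphi(\xi)$ with $\varphi_{\xi\xi}=U\varphi$. Passing to Wronskian matrices gives \eqref{pull}.

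Next let $V$ be the only algebraic solution of \eqref{comp}, so that \eqref{L} is classically integrable. If (Q) held, then $V$ would be the potential of $J$, and $J_\lambda^{-1/2}$ would be a Liouvillian solution. So (R) holds and (Q) does not, and Lemma 1 gives \eqref{pull}.

\emph{Step 3. Let $D$ be any $\mathbb C$-linear derivation of $\mathcal K$, extended by $D\lambda=0$. Then $DV=L_V(B)$ for some rational $B$.} The derivation $D$ extends uniquely to the algebraic closure of $\mathcal K(\lambda)$ and commutes with $\partial_\lambda$. The entries of $\mathcal R(\xi)$ are algebraic over $\mathbb C(\xi)$, so the chain rule gives
\[
D\big(\xi_\lambda\mathcal R(\xi)\big)=\big((D\xi)\mathcal R(\xi)\big)_\lambda .
\]
Let $\mathcal M$ be the matrix \eqref{pull} and put $\mathcal N=(DG)G^{-1}+(D\xi)\,G\mathcal R(\xi)G^{-1}$. The zero curvature condition is gauge invariant, so
\[
D\mathcal M-\mathcal N_\lambda+[\mathcal M,\mathcal N]=0 .
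\]
With $B=\mathcal N_{12}$, the entries of this identity give
\[
\mathcal N_{22}-\mathcal N_{11}=B_\lambda,\qquad \mathcal N_{21}=VB-\tfrac12B_{\lambda\lambda},\qquad DV=L_V(B).
\]
Replacing $B$ by the mean of its conjugates makes it rational.

\emph{Step 4. $B=\mu A$ for some $\mu\in\mathcal K$.} Suppose that the vector field $B\partial_\lambda$ has a pole of order $k\ge1$ at a point where $V\,d\lambda^2$ has a pole of order $n\ge0$. There $DV$ has a pole of order at most $n+1$. By \eqref{loc}, $L_V(B)$ has a pole of order exactly $k+3$ if $n\le1$, and exactly $k+n+1$ if $n\ge3$. Both cases are impossible. If $n=2$, the coefficient of order $k+3$ is a nonzero multiple of $(k+1)^2-\theta^2$, where $\theta^2=1+4V_{-2}$. By (a), it can vanish only at $q$, where $\theta^2=4$ and $k=1$. Thus $B\partial_\lambda$ has at most a simple pole at $q$ and no other poles.

At each pole of $V$ that was placed at $0$, $1$ or $\infty$, the order of $DV$ is at most $n_c$. So $B\partial_\lambda$ vanishes there. If there are at least three poles, this gives $B=\mu A$.

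Otherwise let $V_N\lambda^N$ be the leading term of $V$ at infinity. With two poles we have $N\ge-1$ and $B=B_1\lambda+\mu A$. Since $L_V(A)=O(\lambda^{N-1})$, equation \eqref{comp} shows that $V_N\in\mathbb C$. Hence $0=DV_N=(N+2)B_1V_N$, and $B_1=0$.

With one pole we have $N\ge3$ and $B=B_1\lambda+B_0+\mu A$. Now $L_V(A)=O(\lambda^{N-2})$, so $V_N,V_{N-1}\in\mathbb C$. As before $B_1=0$. Then $0=DV_{N-1}=NB_0V_N$, and $B_0=0$.

\emph{Step 5.} We have shown that $DV=\mu V_t$. So the derivation $D-\mu\,d/dt$ annihilates the coefficients of $V$, and hence all its data. By (c), two data $\phi_1,\phi_2$ are algebraically independent. We may therefore choose $D$ with $D\phi_1=0$ and $D\phi_2=1$. Then $\mu\dot\phi_1=0$ and $\mu\dot\phi_2=1$. This is impossible, because $\phi_1$ is not constant. $\square$

\textbf{Corollary 2.} Fix any pole orders $n_c\ge2$ with $r\ge4$. Among the initial data of Theorem 1 with these orders, those outside a countable union of proper algebraic subsets give equations \eqref{L} that are not classically integrable. Two such equations with different collections of orders are not equivalent.

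\textbf{Proof.} Up to equivalence, we may assume that a pole of the highest order is $x=\infty$. Let $\mathcal X$ be the variety of initial data satisfying \eqref{con}, with distinct points $u,a_j$ and pole orders at most $n_c$. System \eqref{sys} is a regular vector field on $\mathcal X$. A normal coordinate is $x$, $x-a_1$ or $(x-a_1)/(a_2-a_1)$, so the data of $V$ are regular functions on $\mathcal X$.

Consider the quadratic differentials on the sphere with poles bounded by a given divisor. Their leading Laurent coefficients can be prescribed freely as long as the remaining divisor has degree at least three, because $H^1(\mathbb P^1,\mathcal O(d-4))=0$ for $d\ge3$. In our case three coefficients are prescribed at $u$ by \eqref{app}, which leaves the degree $\sum n_c-1\ge5$.

It follows that $\mathcal X$ is an affine bundle over the space of the $(u,u_s,a_j)$, so it is irreducible. It also follows that the exponent at each double pole is non-constant on $\mathcal X$. If all $n_c$ are even, we can prescribe $m_c$ coefficients at every pole, since $r-1\ge3$. The exponents then take arbitrary values independently. Thus (a) and (b) fail only on a countable union of proper algebraic subsets.

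By lowering the orders, we find an invariant subvariety of $\mathcal X$ of one of the types $(7)$, $(5,2)$, $(3,3)$, $(3,2,2)$, $(2,2,2,2)$, with the same normal coordinate. Poles that disappear are kept as marked points. These types correspond to rows I, XXXIV, III with $\gamma=\delta=0$, V with $\delta=0$, and VI. In each of them, one of the data $\phi$ is a non-constant linear function of $t$.

Each of these Painlev\'{e} equations has non-algebraic solutions (see \cite{GLS} and the equivalences in \cite{OO}). So $q$ and $\phi$ are algebraically independent along at least one orbit in $\mathcal X$. They satisfy a relation of degree at most $d$ along the orbit of a point exactly when the matrix of all iterated derivatives of the monomials $q^i\phi^j$, $i+j\le d$, has deficient rank at that point. For each $d$ this defines a proper algebraic subset. Outside the union of these subsets, (c) holds and Theorem 3 applies.

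Finally, the potential is unique by Theorem 3. So its pole orders are invariants of equivalence. $\square$

\section{Examples}

\subsection{The families of Kudryashov and Sinelshchikov}

The three target equations of \cite{KS} satisfy (R).
\begin{itemize}
\item For $w_{\zeta\zeta}+5w_\zeta+6w-w^2=0$, take $\xi=(w_\zeta+2w)w^{-3/2}$ and $\eta=w^{1/2}$. Then $d\eta/d\xi=(\xi\eta-2)/(2-3\xi^2)$.
\item For $w_{\zeta\zeta}+2ww_\zeta-\alpha(w_\zeta+w^2)+\beta=0$, take $\xi=w_\zeta+w^2$ and $\eta=w$, as in \cite{GS}. Then $d\eta/d\xi=(\xi-\eta^2)/(\alpha\xi-\beta)$.
\item For $w_{\zeta\zeta}-w_\zeta/w-\gamma w+1/w=0$, take $\xi=(w_\zeta-1)/w$ and $\eta=w$. Then $d\eta/d\xi=(1+\xi\eta)/(\gamma-\xi^2)$.
\end{itemize}
By Lemma 1, the three families of \cite{KS} are contained in the hierarchy of Theorem 1. They are equivalent to none of the equations covered by Theorem 3.

\subsection{The first and second Painlev\'{e} equations}

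Rows I and II both give
\begin{equation}
y_{zz}+q'(y)\,y_z+\tfrac12=0 .
\label{ex1}
\end{equation}
Let $q''=6q^2+y$. System \eqref{Lax} takes the form
\[
\begin{gathered}
\psi_{\lambda\lambda}=\Big[\frac3{4(\lambda-q)^2}-\frac{q'}{\lambda-q}+4(\lambda^3-q^3)+2y(\lambda-q)+q'^2\Big]\psi,\\
\psi_y=\frac{\psi_\lambda}{2(\lambda-q)}+\frac{\psi}{4(\lambda-q)^2}.
\end{gathered}
\]
Here $\lambda=y_z+q(y)$ satisfies $\lambda_z=-1/2$, so no final quadrature is needed. The general solution of \eqref{ex1} is
\[
\psi\Big(\frac{z_0-z}2,\;y\Big)=0 .
\]
The only pole has order seven, and the first Painlev\'{e} equation has no algebraic solutions \cite{GLS}. By Theorem 3, equation \eqref{ex1} is not classically integrable for any of its solutions $q$.

Now let $q''=2q^3+yq+\alpha$. Then $\theta_\infty=\pm2\alpha$, and Theorem 3 applies to every non-algebraic $q$ if $\alpha\notin\mathbb Z+\frac12$. The solution $q=0$ for $\alpha=0$ shows that hypothesis (c) cannot be dropped.

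\subsection{Coefficients expressed through elliptic functions}

Row VI gives
\[
\begin{gathered}
y_{zz}+h\Big(q'+\frac{(q-y)(2q-1)}{y(y-1)}\Big)y_z+h^2\,\frac{q(q-1)(q-y)}{y(y-1)}=0,\\
h=\exp\int\frac{q-y}{y(y-1)}\,dy .
\end{gathered}
\]
Let $\omega_1(y),\omega_2(y)$ be basic periods of $d\lambda/\sqrt{4\lambda(\lambda-1)(\lambda-y)}$, and let $\wp$ be the Weierstrass function with these periods. Picard's function
\[
q=\wp(\nu_1\omega_1+\nu_2\omega_2)+\frac{y+1}3
\]
solves the sixth Painlev\'{e} equation with $\alpha=\beta=\gamma=0$ and $\delta=1/2$. It is algebraic only when $\nu_1,\nu_2\in\mathbb Q$ \cite{Mazzocco}.

By \eqref{VP}, all four exponents vanish, so (a) and (b) hold. For $(\nu_1,\nu_2)\notin\mathbb Q^2$, condition (c) holds as well. We obtain Li\'{e}nard equations whose coefficients are built from classical functions and one quadrature. They have a Riccati first integral but are not classically integrable.

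\subsection{Families of arbitrary rank}

Let $W$ be a polynomial of degree $N\ge3$. The initial data of Theorem 1 form a variety of dimension $N+2$, and Corollary 2 applies. For very general data the potential is unique, so an equivalence within this family fixes $x=\infty$. To preserve \eqref{Loew}, it must then have the form $x\to kx+x_0$, $s\to k^2s+s_0$ with constant coefficients. The family therefore has at least $N-1$ essential parameters.

For example, take $N=5$, $b_5=1$, $b_4=0$ and $b_2=U$. After a shift of $s$, system \eqref{sys} gives $b_3=3s$, $u=U'$ and $b_1'=3s-u^2$. Differentiating $u''=10u^4+18su^2+4Uu+2b_1$ and putting $s=y$, we obtain
\[
U''''=\big(40U'^3+36yU'+4U\big)U''+20U'^2+6y .
\]
For every solution $U$ of this equation, $y_{zz}+U''(y)y_z+1=0$ has a Riccati first integral of rank five. By Theorem 3, it is not classically integrable whenever $U'$ is not an algebraic function of $y$.

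\section{Conclusion}

We have given a necessary and sufficient condition for a Li\'{e}nard equation with analytic coefficients to have a Riccati first integral. The resulting hierarchy contains every equation \eqref{L} that is integrable by quadratures or algebraically reducible to a Riccati equation. Its members of rank at most three are of this kind. Rank four is governed by the Painlev\'{e} equations. From rank four on, the very general member of each family is linearized by \eqref{Lax} but is not classically integrable. Every Abel equation \eqref{Abel} is locally equivalent to \eqref{L}, so the same results hold for Abel equations.

Two questions are not settled here. Theorem 1 gives no bound on the rank in terms of $f$ and $g$, so it is not a finite test for a given equation. Theorem 3 does not apply when all data of the potential are algebraic functions of one another. This case includes the Hilbert modular examples of \cite{MP,Cousin}.

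\end{document}
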